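\documentclass{amsart}
\usepackage{amssymb, amsmath}

\renewcommand{\baselinestretch}{1.1}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Kl}{\operatorname{Kl}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\hyp}{{\mathbb H}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\e}{{\epsilon}}

\begin{document}
\title[Genera indistinguishable by squares]{Finiteness theorems for genera of quadratic forms that are indistinguishable by squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A genus of positive definite integral quadratic forms is indistinguishable by squares if all its classes represent each square equally often, or equivalently, if all of them are strongly $s$-regular. We prove that such genera have bounded rank, with no assumption on the least square they represent. After a reduction of Watson type, those of even rank at least $4$ are finite in number, and those of odd rank at least $5$ form finitely many infinite families. The same bounds hold whenever the squares separate a genus into a bounded number of parts. We also show that in rank $3$ they fail for individual strongly $s$-regular forms.
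\end{abstract}

\maketitle

\section{Introduction}

Let
$$
f(x_1,\dots,x_k)=\sum_{1\le i\le j\le k}a_{ij}x_ix_j\qquad(a_{ij}\in\z)
$$
be a primitive positive definite quadratic form, and let $r(n,f)$ count the integer solutions of $f=n$. Write $r(n,\gen(f))$ for the average of $r(n,g)$ over the classes $g$ in the genus of $f$, weighted by $1/|O(g)|$. The Minkowski--Siegel formula expresses this average as a product of local densities. It therefore evaluates $r(n,f)$ when the class number is one. This rarely happens: by work of Magnus \cite{mag}, Watson \cite{wat} and Pfeuffer \cite{pf}, only finitely many classes of rank at least $3$ have class number below a given bound.

For squares the average is exact more often. Starting from Hurwitz's formula \cite{hur} for $r(n^2,x^2+y^2+z^2)$, Cooper and Lam \cite{cl} conjectured similar formulas for a list of ternary forms, some of which have class number two. Kim and Oh \cite{ko1} settled the conjecture by studying genera that are \emph{indistinguishable by squares}, meaning that $r(n^2,g)$ does not depend on $g\in\gen(f)$ for any $n$. In \cite{ko2,ko3} they call $f$ \emph{strongly $s$-regular} if
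$$
r(n_1^2n_2^2,f)\,r(n_1^2,\gen(f))=r(n_1^2,f)\,r(n_1^2n_2^2,\gen(f))
$$
whenever every prime factor of $n_1$ divides $2df$ and $(n_2,2df)=1$. Here $df$ is the determinant of the Hessian matrix, and $f$ is assumed to represent some nonzero square. A genus is indistinguishable by squares exactly when all its classes are strongly $s$-regular (see \cite{ko1} and Lemma \ref{exact}).

Let $m_s(f)^2$ be the least nonzero square represented by $f$. There are only finitely many strongly $s$-regular forms when both $k$ and $m_s(f)$ are fixed. This was proved in \cite{ko2} for $k=3$, by Kim \cite{kkm} for $k=4$, and in \cite{ko3} for every $k\ge2$. The condition on $m_s(f)$ cannot simply be omitted. Inverse Watson transformations produce infinitely many examples from a given one. Moreover, for primes $p\equiv5\pmod 8$, the genera of $2x^2+py^2+pz^2$ are indistinguishable by squares and do not arise in that way \cite{ko2}.

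The purpose of this article is to treat indistinguishable genera without fixing either $k$ or $m_s(f)$. More generally, let
$$
h_s(f)=\bigl|\{(r(n^2,g))_{n\ge1} : g\in\gen(f)\}\bigr|
$$
be the number of parts into which the squares separate the genus. It is at most the class number, and it is $1$ precisely for indistinguishable genera. Let $m^2$ be the least nonzero square represented by the genus. In Section 2 we undo the Watson transformations. This attaches to $f$ an integral form $K$ of rank $k$ and a squarefree divisor $t$ of $m$ such that
$$
r(m^2n^2,f)=r(tn^2,K)\qquad\text{for all }n,
$$
while $f$ represents no other squares. Our main result (Theorems \ref{even}, \ref{odd} and \ref{three}) is that for every $h$ there is an effectively computable constant $C(h)$ with the following property. If $k\ge3$ and $h_s(f)\le h$, then
\begin{equation}\label{main}
k\le C(h)\qquad\text{and}\qquad
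dK\le\begin{cases}C(h)&\text{if $k$ is even},\\ C(h)\,t&\text{if $k$ is odd}.\end{cases}
\end{equation}
Thus the squares alone detect the growth of the class number with the rank. In all even ranks together, only finitely many pairs $(K,t)$ occur. In odd rank the factor $t$ is necessary. For odd $k\ge5$ we define an explicit local operation, called switching, which preserves indistinguishability, and we show that it produces all indistinguishable genera from finitely many.

The bounds \eqref{main} concern whole genera. For a single strongly $s$-regular ternary form the bound on $dK$ is false. We prove this in Section 6 by describing such forms in terms of lists of $2^r$ classes in an auxiliary genus. We do not settle the corresponding question for single forms of rank at least $4$, and we have not computed $C(h)$.

The counting arguments of \cite{ko2,kkm,ko3} are not available when $m$ varies, because $r(m^2,\gen(f))$ can be as large as $t^{(k-3)/2}$. Instead we show that a small value of $h_s(f)$ forces a linear relation among the coefficients of vector valued Poincar\'e series. This step uses the familiar see-saw argument, together with a M\"obius inversion like that in Bruinier's injectivity theorems \cite{br}. It is related to the basis problem for the Weil representation, for which see M\"uller \cite{mu}. We then contradict the relation by estimating exponential sums, in the manner of Rankin \cite{ra2}. In the worst case Weil's bound misses by a logarithm. In even rank the sums are Kloosterman sums, and the method of Hooley \cite{ho} and Fouvry and Michel \cite{fm} gives the required saving. In odd rank there is no such saving. There we remove the offending primes by comparing the variances of two different genera, in the spirit of the relative trace identities of Mao and Rallis \cite{mr}.

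From now on we use the language of lattices, following O'Meara \cite{om} except as stated here. All $\z$-lattices are positive definite. We put $(x,y)=Q(x+y)-Q(x)-Q(y)$, and take dual lattices $\Lambda^\#$ and discriminants $d\Lambda$ with respect to this pairing. A lattice is \emph{integral} if $Q$ takes integral values on it, and an integral $\z_p$-lattice is \emph{unimodular} if its discriminant is a unit. We write $\langle a\rangle$ for the form $aX^2$, $\hyp$ for the form $XY$, and $\Lambda^a$ for $\Lambda$ with $Q$ scaled by $a$. For odd $p$, $\Delta_p$ is a nonsquare unit. The letter $L$ always denotes a $\z$-lattice of rank $k\ge3$ and norm $\z$ such that $V=\q L$ represents $1$. Finally, $e(z)=e^{2\pi iz}$, and $\omega(n)$ is the number of prime factors of $n$.

\section{Models of $\z$-lattices}

In this section, we replace $L$ by a lattice with the same representations of squares and a simpler local structure.

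We shall often use a consequence of Deligne's bound \cite{de} and, for odd $k$, of the Shimura correspondence \cite{sh}. If $\sum a(u)e(uz)$ is a cusp form of weight $k/2\ge2$ on a congruence subgroup, then for fixed $u$ and any $\e>0$,
\begin{equation}\label{deligne}
a(un^2)\ll n^{k/2-1+\e}.
\end{equation}

\begin{lem}\label{exact}
The lattice $L$ is strongly $s$-regular if and only if $r(n^2,L)=r(n^2,\gen(L))$ for every $n$.
\end{lem}

\begin{proof}
Sufficiency is clear. Let $L$ be strongly $s$-regular, and put $\delta(n)=r(n^2,L)-r(n^2,\gen(L))$. This is the $n^2$-th coefficient of a cusp form of weight $k/2$. For primes $p\nmid 2n\,dL$, Lemmas 2.3 and 2.5 of \cite{ko3} give $\delta(pn)=h_p\delta(n)$, where $h_p\sim p^{k-2}$ as $p\to\infty$. If $k\ge4$, then \eqref{deligne} shows that $\delta(n)=0$.

If $k=3$, the cusp form is a sum of unary theta series and a form satisfying \eqref{deligne}; see \cite{sp}. The unary theta series contribute $p\psi(p)$ to $\delta(pn)$, where $\psi$ is an odd periodic function. Hence $\delta(n)=\psi(p)+o(1)$. Taking $p\equiv1$ and $p\equiv-1$ modulo the period gives $\delta(n)=0$.
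\end{proof}

\begin{defn}
Let $m$ be the least positive integer such that $\gen(L)$ represents $m^2$. The \emph{model of $L$} is the lattice $M$ on $V$ such that, for every $p$, $M_p$ is generated by
$$
\{x\in m^{-1}L_p : Q(x)\in\z_p\}.
$$
\end{defn}

The lattice $L_p$ represents $n^2$ if and only if $\ord_p n\ge\ord_p m$. Therefore $r(n^2,L)=0$ unless $m\mid n$, and $r(m^2n^2,L)=r(n^2,M)$. The construction commutes with the adelic orthogonal group, so it maps $\gen(L)$ onto $\gen(M)$ and preserves averages. In particular $h_s(L)=h_s(M)$, where $h_s$ is defined as in the introduction.

\begin{lem}\label{model}
For every prime $p$, one of the following holds.
\begin{itemize}
\item[(I)] $M_p$ is integral and represents $1$.
\item[(II)] $M_p$ has norm $p^{-1}\z_p$ and is split by $\hyp^{1/p}$. If $p$ is odd, it is also split by $\langle\Delta_p\rangle$.
\end{itemize}
\end{lem}

\begin{proof}
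Clearly $M_p$ represents $1$. Suppose that it is not integral, so that $p\mid m$. Choose generators $x,y$ with $Q(x),Q(y)\in\z_p$ for which $\ord_p(x,y)=-j$ is least. Then $j\ge1$ and $M_p$ has norm $p^{-j}\z_p$. By Hensel's lemma $\z_px+\z_py\simeq\hyp^{p^{-j}}$, and this plane splits $M_p$. If $j\ge2$, it represents $p^{-2}$, contrary to the minimality of $m$. Hence $j=1$.

Let $p$ be odd, and choose $z\in L_p\subset M_p$ with $Q(z)$ a unit. This unit is a nonsquare because $p\mid m$. The reflection in $z$ preserves $L_p$ and hence $M_p$. So $M_p$ is split by $M_p\cap\q_pz=\z_pz$.
\end{proof}

We call any lattice satisfying (I) or (II) at every prime a \emph{model}. The following notation for a model $M$ is used throughout. Let $t$ be the product of the primes of type (II), and put
$$
K=M^t,\qquad A=K^\#/K.
$$
Then $K$ is integral, $|A|=dK$, and $r(n^2,M)=r(tn^2,K)$. Every odd prime factor of $t$ divides $dK$. We call an odd prime $p\mid t$ \emph{critical} if $p^2\nmid dK$. Equivalently,
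\begin{equation}\label{critical}
M_p\simeq\langle\Delta_p\rangle\perp U^{1/p}\qquad\text{with $U$ unimodular}.
\end{equation}
Let $\tau$ be the product of the critical primes, and let $N$ be the exponent of the part of $A$ prime to $\tau$. Then
\begin{equation}\label{size}
\tau\mid t\mid 2N\tau\qquad\text{and}\qquad dK\le N^k\tau .
\end{equation}
Note that \eqref{critical} is the local model of its dual $\langle\Delta_p\rangle\perp U^p$, since the isotropic vectors generate $U$.

\begin{lem}\label{relation}
Suppose that $h_s(M)\le h$. Then the functions $r(n^2,\cdot)$ on $\gen(M)$, together with the constants, span a space of dimension at most $h$. In particular, for every prime $q$, some nontrivial real linear combination of the functions $r(q^{2j},\cdot)$, $0\le j<h$, is constant.
\end{lem}

\begin{proof}
All these functions are constant on each of the $h_s(M)$ parts of the genus.
\end{proof}

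\section{Cusp forms orthogonal to the theta series of a genus}

In this section, $M$ is a model of rank $k\ge4$, and $V$ denotes the quadratic space of $K$. Let $S$ be the set of primes that divide $2dK$ but not $t$. For $p\notin S$, the lattice $K_p$ is split by $\hyp$. A hat denotes the tensor product with $\widehat\z$.

Let $\rho$ be the Weil representation of $\Gamma=\mathrm{Mp}_2(\z)$ on $\mathbb C[A]$, with standard basis $(\mathfrak e_\mu)$. We consider modular forms
$$
F(z)=\sum_{\mu\in A}\sum_u c_F(u,\mu)e(uz)\mathfrak e_\mu
$$
of weight $k/2$ for $\rho$. They satisfy $c_F(u,-\mu)=c_F(u,\mu)$. We identify $A$ with $\widehat K^\#/\widehat K$. For $g\in O(\widehat V)$, the theta series
$$
\Theta(z,g)=\sum_{x\in V\cap g\widehat K^\#}e(Q(x)z)\mathfrak e_{g^{-1}x}
$$
is such a form, and its coefficient at $(u,0)$ is $r(u,gK)$.

We use the Siegel--Weil formula in the following form, which holds for every positive definite integral lattice of rank at least $3$ \cite[Theorem 4.1]{ku}. The Eisenstein series
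$$
E(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\bigl((\operatorname{Im}z)^s\mathfrak e_0\bigr)\big|\gamma
$$
is holomorphic at $s=0$, and $E(z,0)$ is the average of $\Theta(z,g)$ over $O(V)\backslash O(\widehat V)$.

\begin{lem}\label{unfold}
Let $F$ be a cusp form orthogonal to every $\Theta(\cdot,g)$. Let $v\in\widehat K^\#$ be such that $Q(v)=u$ is a positive rational number and $v_p$ is primitive in $K_p^\#$ for every $p\in S$. Then
$$
\sum_n n^{2-k}c_F(n^2u,nv)=0,
$$
where $n$ runs over the positive integers whose prime factors all lie in $S$.
\end{lem}

\begin{proof}
For $p\notin S$, write $K_p=\hyp\perp K'$. Replace the $\hyp$-component of $v_p$ by a primitive vector of $\hyp$ of the same norm. This changes neither $u$ nor the class of $v$ in $A$, so we may assume that $v$ is primitive at every prime. By the Hasse--Minkowski theorem and Witt's theorem, $gv\in V$ for some $g\in O(\widehat V)$. Replacing $K$ by $gK$, we may assume that $v$ is a primitive vector of $K^\#$.

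Put $W=v^\perp$. For $g\in O(\widehat W)$, the series $\Theta(z,g)$ is the image of the tensor product of the theta series of $K\cap\q v$ and $g(K\cap W)$ under a $\Gamma$-equivariant map. This map sends $\mathfrak e_\alpha$ to $\mathfrak e_{\alpha+K}$ if $\alpha\in K^\#$, and to $0$ otherwise. By the Siegel--Weil formula for $K\cap W$, the average of $\Theta(z,g)$ over $O(W)\backslash O(\widehat W)$ is therefore the value at $s=0$ of
$$
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Bigl((\operatorname{Im}z)^s\sum_{n\in\z}e(n^2uz)\mathfrak e_{nv}\Bigr)\Big|\gamma .
$$
Take the inner product with $F$ and unfold. The result is
$$
\frac{2\Gamma(k/2-1+s)}{(4\pi u)^{k/2-1+s}}\sum_{n\ge1}\frac{c_F(n^2u,nv)}{n^{k-2+2s}} ,
$$
so the continuation of this Dirichlet series vanishes at $s=0$.

The same argument applies to $rv$ whenever $r$ has no prime factor in $S$. By inclusion and exclusion, the series still vanishes at $s=0$ if we keep only the terms $n=n_0n_1$, where the prime factors of $n_0$ lie in $S$ and those of $n_1$ exceed a large number $Y$. If $k\ge5$, the series converges absolutely at $s=0$ by \eqref{deligne}, and the lemma follows on letting $Y\to\infty$.

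Let $k=4$. The components of $F$ are linear combinations of rescaled newforms of weight $2$, and the component of index $n_0n_1v$ is an even periodic function of $n_1$. Hence, for large $Y$,
$$
c_F(n^2u,nv)=\sum_{f,\eta}b_{f,\eta}(n_0)\,\eta(n_1)a_f(n_1^2),\qquad b_{f,\eta}(n_0)\ll n_0^{1+\e}.
$$
This is a finite sum over normalized newforms $f$ of weight $2$ and even Dirichlet characters $\eta$. It suffices to show that the value at $s=0$ of $\sum_{n_1}\eta(n_1)a_f(n_1^2)n_1^{-2-2s}$ tends to $1$ as $Y\to\infty$. Up to an absolutely convergent product over $p>Y$, this series is the part over $p>Y$ of the Euler product $L(1+2s,\mathrm{Ad}f\otimes\psi\eta)$, where $\psi$ is the character of $f$.

The function $L(s,\mathrm{Ad}f\otimes\psi\eta)$ is holomorphic and nonzero for $\operatorname{Re}s\ge1$. If $f$ has no complex multiplication, this follows from \cite{gj,js}. Otherwise it is a product of two Hecke $L$-functions, and neither has a pole, because $\psi\eta$ is even and the quadratic character of $f$ is odd. Its logarithm is a Dirichlet series with bounded coefficients, and so converges at $s=1$ by \cite{ne}. This gives the required limit.
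\end{proof}

For a positive integer $w$, let $\Phi_w$ be $w^{(k-2)/4}$ times the Poincar\'e series
$$
\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}(e(wz)\mathfrak e_0)|\gamma ,
$$
defined by Hecke summation if $k=4$ (see \cite[Chapter 1]{br} and \cite[\S5.7]{ra1}). It is a cusp form, and its inner product with any cusp form $F$ is $c_F(w,0)$ times a positive number depending only on $w$ and $k$.

\begin{lem}\label{poincare}
Let $v\in\widehat K^\#$ be such that $Q(v)=u$ is a positive rational number. Then
$$
u^{-(k-2)/4}c_{\Phi_w}(u,v)=\delta+2\pi\sum_{c\ge1}\frac{H_c(w,v)}{c}J_{k/2-1}\Bigl(\frac{4\pi\sqrt{uw}}c\Bigr),
$$
where $\delta=1$ if $u=w$ and $v\in\widehat K$, and $\delta=0$ otherwise. Here $H_c=\prod_pH_{c,p}$, and for $c=p^ic'$ with $p\nmid c'$,
$$
H_{c,p}(w,v)=\frac{1}{p^{ik/2}|A_p|^{1/2}}\sum_{a\in(\z/p^i)^\times}\ \sum_{y\in K/p^iK}e\Bigl(\frac{a(Q(y)-w)+\overline{c'}(v_p,y)}{p^i}\Bigr).
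$$
In particular $H_{c,p}=|A_p|^{-1/2}$ if $i=0$. If $v_p\in K_p$, then
\begin{equation}\label{weil}
|H_{c,p}(w,v)|\le C_p\,p^{i/2}(w,p^i)^{1/2}\,|p^iA_p|^{-1/2},
\end{equation}
where $C_p=2$ for odd $p$ and $C_2$ is an absolute constant.
\end{lem}

\begin{proof}
For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $c>0$, Poisson summation gives
$$
\rho(\gamma)_{0,v}=e(-k/8)\,c^{-k/2}|A|^{-1/2}\sum_{y\in K/cK}e\Bigl(\frac{aQ(y)+(v,y)+dQ(v)}c\Bigr).
$$
Insert this in the usual formula for the coefficients of a Poincar\'e series. The terms $dQ(v)$ and $du$ cancel, and the Chinese remainder theorem gives the stated formula.

The square of the absolute value of the inner sum in $H_{c,p}$ is at most $p^{ik}$ times the number of $y\in K/p^iK$ lying in $p^iK^\#$. That number is $|A_p|/|p^iA_p|$. So each value of $a$ contributes at most $|p^iA_p|^{-1/2}$ to $H_{c,p}$.

If $v_p\in K_p$, completing the square gives
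\begin{equation}\label{square}
H_{c,p}(w,v)=\sum_a G(a)\,e\Bigl(-\frac{aw+\bar a\,\overline{c'}^{\,2}u}{p^i}\Bigr),\qquad |G(a)|\le|p^iA_p|^{-1/2},
\end{equation}
where $G(a)$ is the normalized Gauss sum of $aQ$ modulo $p^i$. For odd $p$, the function $G$ is constant or a multiple of the Legendre symbol. For $p=2$, it depends only on $a$ modulo $8$. Now \eqref{weil} follows from the standard bounds for Kloosterman and Sali\'e sums \cite[Chapter 4]{iw}.
\end{proof}

\section{Genera of $\z$-lattices with even rank}

In this section, we prove \eqref{main} for even $k$. The main estimate is also needed for odd $k$, so we state it for both parities. All implied constants in this section are absolute and effective.

Let $\Kl(a,b;c)$ be the Kloosterman sum. Fouvry and Michel \cite{fm} proved a sharper form of the next lemma for $\alpha=1$. We repeat their method because uniformity in $\alpha$ is essential here.

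\begin{lem}\label{hooley}
For $X\ge1$ and any nonzero rational number $\alpha$,
$$
\sum_{c\le X}\frac{|\Kl(\alpha,\alpha;c)|}{\sqrt c}\ll\frac X{(\log(2+X))^{1/10}},
$$
where $c$ runs over the odd integers prime to the numerator and denominator of $\alpha$.
\end{lem}

\begin{proof}
We may assume that $X$ is large. Put $\ell=12\log\log X$ and $Y=X^{1/\ell}$. Write $c=c_1c_2$, where the prime factors of $c_1$ are at most $Y$ and those of $c_2$ exceed $Y$. Each term of the sum is at most $2^{\omega(c)}$. With $\sigma=1/\log Y$, the terms with $c_1>X^{1/3}$ therefore contribute
$$
\ll X^{1-\sigma/3}\log X\sum_{c_1}\frac{2^{\omega(c_1)}}{c_1^{1-\sigma}}\ll Xe^{-\ell/3}(\log X)^3=\frac X{\log X}.
$$

Now let $c_1\le X^{1/3}$. By twisted multiplicativity, the term $c$ is at most
$$
2^{\omega(c_2)}c_1^{-1/2}|\Kl(\alpha\overline{c_2},\alpha\overline{c_2};c_1)|.
$$
By Shiu's theorem \cite{shiu}, the sum of $2^{\omega(c_2)}$ over $c_2\le X/c_1$ in a reduced class modulo $c_1$ is $\ll X\ell^2/(c_1\varphi(c_1)\log X)$. Hence these terms contribute
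$$
\ll\frac{X\ell^2}{\log X}\sum_{c_1}\frac{\varrho(c_1)}{c_1},\qquad\text{where}\quad
\varrho(c)=\frac1{\varphi(c)}\sum_{b\in(\z/c)^\times}\frac{|\Kl(b,b;c)|}{\sqrt c}.
$$
The function $\varrho$ is multiplicative, is at most $2$ on odd prime powers, and does not depend on $\alpha$. As $p\to\infty$, the numbers $\Kl(b,b;p)/\sqrt p$ become equidistributed for the Sato--Tate measure \cite{ka,fm}. Thus $\varrho(p)\to8/(3\pi)<0.86$. The last sum over $c_1$ is therefore $\ll(\log X)^{0.86}$, and the lemma follows.
\end{proof}

\begin{prop}\label{key}
Let $M$ be a model of rank $k\ge4$, and let $q\nmid2N$ be a prime. Suppose that a nontrivial real linear combination of the functions $r(q^{2j},\cdot)$, $0\le j<h$, is constant on $\gen(M)$. Then
$$
k^{1/3}N^{1/10}\ll q^{4h}\cdot
\begin{cases}(\log2\tau)^{-1/20}&\text{if $k$ is even},\\ (\log2N\tau)^2&\text{if $k$ is odd and $\omega(\tau)\le2$}.\end{cases}
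$$
\end{prop}

\begin{proof}
Put $u_j=tq^{2j}$, and note that $q\notin S$. Each $\Theta(\cdot,g)-E(\cdot,0)$ is a cusp form, and $E(\cdot,0)$ is orthogonal to all cusp forms. So the hypothesis provides real numbers $a_j$, not all zero, such that $F=\sum_{j<h}a_j\Phi_{u_j}$ is orthogonal to every $\Theta(\cdot,g)$. Normalize them so that $\max_j|a_j|=|a_l|=1$.

\smallskip
\noindent\emph{Step 1: the basic identity.}
Choose $x\in\widehat K$ with $Q(x)=u_l$. For odd $p\in S$, the vector $x_p$ is primitive in $K_p^\#$, because $(x_p,x_p)$ is a unit.

Suppose that $2\in S$. If $(K_2,K_2)=\z_2$, choose $x_2$ in a binary unimodular summand. Such a summand represents every unit, and $x_2$ is then primitive in $K_2^\#$. In the remaining case, which we call the \emph{diagonal case},
$$
K_2=\langle\e_1,\dots,\e_r\rangle\perp K',\qquad r\ge1,\quad\e_i\in\z_2^\times,\quad(K',K')\subset4\z_2 ,
$$
and $x_2/2$ is primitive in $K_2^\#$. If moreover $r\ge5$, choose $x_2$ in $\langle\e_2,\dots,\e_5\rangle$, which represents every unit.

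Let $\mathcal N$ be the set of positive integers whose prime factors all lie in $S$, each divided by $2$ in the diagonal case. For a set $\mathcal C$ of positive integers, put
$$
\Sigma(\mathcal C)=2\pi\sum_{j<h}a_j\sum_{n\in\mathcal N}n^{1-k/2}\sum_{c\in\mathcal C}\frac{H_c(u_j,nx)}cJ_{k/2-1}\Bigl(\frac{4\pi ntq^{j+l}}c\Bigr).
$$
The estimates below show that these sums converge absolutely. Lemmas \ref{unfold} and \ref{poincare} give $\Sigma(\mathbb N)=-a_l$.

\smallskip
\noindent\emph{Step 2: removal of some moduli.}
Let $R$ be the product of the odd primes $p\mid t$ that are not critical and satisfy $pA_p=0$. For $p\mid R$ we have $K_p=U_0\perp U_1^p$, where $U_0,U_1$ are unimodular and $U_1$ has rank at least $2$. Choose $x_p'\in U_1^p$ with $Q(x'_p)=u_l$. For $d\mid R$ with $d>1$, define $v\in\widehat K^\#$ by $v_p=x_p'/d$ if $p\mid d$, and $v_p=x_p/d$ otherwise.

If $p\mid d$ and $i=\ord_pc\ge1$, the substitution $y\mapsto y+p^{i-1}x_p'$ shows that $H_{c,p}(u_j,nv)=0$. If $(c,d)=1$, comparison of the local factors gives
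$$
H_{cd}(u_j,nx)=\gamma_d\,H_c(u_j,nv),\qquad
\gamma_d=\prod_{p\mid d}p^{-k/2}\sum_{a\in(\z/p)^\times}\sum_{y\in K/pK}e\Bigl(\frac{aQ(y)}p\Bigr).
$$
Indeed, the factors at $p\nmid d$ coincide, and at $p\mid d$ we use \eqref{square} and the fact that $p$ divides $u_j$ and $u_l$.

Apply Lemmas \ref{unfold} and \ref{poincare} to $v$, or to $v/2$ in the diagonal case. There is no term $\delta$, because $nv\notin\widehat K$. We obtain $\Sigma(\{cd:(c,d)=1\})=0$. By inclusion and exclusion,
\begin{equation}\label{one}
|\Sigma(\mathcal C_0)|=1,\qquad\text{where }\mathcal C_0=\{c:\ord_pc\ne1\text{ for all }p\mid R\}.
\end{equation}

\smallskip
\noindent\emph{Step 3: the primes not dividing $2q\,dK$.}
Write $c=c_0c_1$, where $c_1$ is the largest divisor of $c$ prime to $2q\,dK$. By \eqref{weil},
$$
\prod_{p\mid c_1}|H_{c,p}(u_j,nx)|\le2^{\omega(c_1)}\sqrt{c_1}.
$$
If $k$ is even, then $G$ in \eqref{square} is constant at these primes, and the product equals $|\Kl(\alpha,\alpha;c_1)|$ with $\alpha=ntq^{j+l}/c_0$.

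Put $\mathcal L(X)=(\log(2+X))^{-1/10}$ if $k$ is even, and $\mathcal L(X)=\log(2+X)$ if $k$ is odd. For $X>0$ we have $J_{k/2-1}(X)\ll k^{-1/3}\min(1,X)$, by \cite{la} and the bound $|J_\nu(X)|\le(X/2)^\nu/\Gamma(\nu+1)$. Lemma \ref{hooley} and partial summation now give
$$
\sum_{c_1}\frac1{c_1}\Bigl|J_{k/2-1}\Bigl(\frac{4\pi\alpha}{c_1}\Bigr)\Bigr|\prod_{p\mid c_1}|H_{c,p}(u_j,nx)|\ll k^{-1/3}\alpha^{1/2}\mathcal L(\alpha).
$$
For either parity, $\mathcal L(\alpha)\ll q^hn^{1/4}\mathcal L(t)\log2c_0$. Hence \eqref{one} implies
\begin{equation}\label{bad}
k^{1/3}\ll q^{3h}\mathcal L(t)\sum_{n\in\mathcal N}n^{7/4-k/2}\sum_{c_0\in\mathcal C_0}\log(2c_0)\prod_{p\mid2q\,dK}w_p(\ord_pc_0).
\end{equation}
Here $w_p(i)$ is any upper bound for $(t,p)^{1/2}p^{-3i/2}|H_{c,p}(u_j,nx)|$ that holds for all $j$ and all $c$ with $\ord_pc=i$. It may depend on $\ord_pn$.

\smallskip
\noindent\emph{Step 4: the remaining primes.}
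Let $c_\tau$ be the part of $c_0$ composed of the critical primes other than $q$. We use
$$
\log2c_0\ll(c_0/c_\tau)^{1/4}\log2c_\tau .
$$
The double sum in \eqref{bad} then factors into a sum over $c_\tau$ and one factor $W_p$ for each other prime $p\mid2q\,dK$. By \eqref{weil}, $W_q\ll q^h$. We claim that
\begin{equation}\label{local}
W_p\ll p^{-\nu/8}\qquad\text{for }p\mid2N,\text{ where }\nu=\ord_pN .
\end{equation}
We use $|p^iA_p|\ge p^{\max(0,\nu-i)}$ and $7/4-k/2\le-1/4$.

First let $p\in S$ or $p=2$. By \eqref{weil}, the terms with $\ord_pn\ge0$ contribute
$$
\ll\sum_{i\ge0}p^{-3i/4}p^{-\max(0,\nu-i)/2}\ll p^{-\nu/2}.
$$
In the diagonal case there are also the terms with $p=2$ and $\ord_2n=-1$, which carry the weight $2^{k/2-7/4}$. We treat them according to $i$.
\begin{itemize}
\item If $i\ge2$, the substitution $y\mapsto y+2^{i-1}x_2$ shows that $H_{c,2}=0$.
\item If $i=1$ and $r\ge5$, translation by the first basis vector shows that $H_{c,2}=0$.
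\item If $i=1$ and $r\le4$, then $|H_{c,2}|\le|2A_2|^{-1/2}\le2^{-(k+\nu-6)/2}$.
\item If $i=0$, then $H_{c,2}=|A_2|^{-1/2}\le2^{-(k+\nu-1)/2}$.
\end{itemize}
So these terms also contribute $\ll2^{-\nu/2}$, uniformly in $k$.

Next let $p\mid t$ be odd and not critical. The term $i=0$ is $(p/|A_p|)^{1/2}\le p^{-\nu/4}$, since $|A_p|\ge p^{\max(2,\nu)}$. A term with $i\ge1$ is at most $2p^{1-3i/4}p^{-\max(0,\nu-i)/2}$. If $\nu\ge2$, these terms add up to $\ll p^{3/4-\nu/2}\le p^{-\nu/8}$. If $\nu=1$, then $p\mid R$, the term $i=1$ is absent, and they add up to $\ll p^{-1/2}$. This proves \eqref{local}, and hence $\prod_{p\mid2N}W_p\ll N^{-1/10}$.

Finally let $p\ne q$ be critical. We may take $w_p(0)=1$ and $w_p(i)=2p^{1-i}$ for $i\ge1$. If $\omega(\tau)\le2$, the sum over $c_\tau$ is $\ll\log2\tau$. Together with \eqref{size}, this proves the assertion for odd $k$.

If $k$ is even, the unimodular component of $K_p$ has odd rank. For $i=1$ the function $G$ in \eqref{square} is then a multiple of the Legendre symbol. The exponential there equals $1$, so we may take $w_p(1)=0$. The sum over $c_\tau$ is now
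$$
\ll\prod_{p\mid\tau}\Bigl(1+\frac2{p-1}\Bigr)\cdot\Bigl(1+\sum_{p\mid\tau}\frac{\log p}p\Bigr)\ll(\log\log16\tau)^3 .
$$
Since $\mathcal L(t)\ll(\log2\tau)^{-1/10}$, the proof is complete.
\end{proof}

\begin{thm}\label{even}
For every positive integer $h$ there is an effectively computable constant $C(h)$ such that every $L$ of even rank $k\ge4$ with $h_s(L)\le h$ satisfies
$$
\max(k,\,t,\,dK)\le C(h).
$$
In particular, the lattices of even rank at least $4$ whose genera are indistinguishable by squares have only finitely many models, up to isometry.
\end{thm}

\begin{proof}
Let $q$ be the least prime not dividing $2N$, so that $q\ll\log2N$. Lemma \ref{relation} and Proposition \ref{key} give
$$
k^{1/3}N^{1/10}(\log2\tau)^{1/20}\ll q^{4h}.
$$
Hence $k$, $N$ and $\tau$ are bounded in terms of $h$, and \eqref{size} finishes the proof.
\end{proof}

\section{Genera of $\z$-lattices with odd rank greater than three}

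In this section, $M$ is a model of rank $k=2\kappa+1\ge5$ on a space $V$. We show that critical primes can be inserted and removed almost freely.

If $p\nmid2N$, then $M_p$ is unimodular or of the form \eqref{critical}, and $\ord_p dM$ is even. Put $\chi(p)=1$ if $(-1)^\kappa2\,dM$ is a square in $\q_p$, and $\chi(p)=-1$ otherwise. In \eqref{critical}, the lattice $U$ is hyperbolic if and only if $\chi(p)=-1$. So there is exactly one unimodular $\z_p$-lattice, and exactly one of the form \eqref{critical}, with rank $k$ and discriminant in $dM\cdot\q_p^{\times2}$. The two span isometric spaces if and only if $\chi(p)=-1$.

\begin{defn}
Let $P$ be a finite set of primes not dividing $2N$ such that
\begin{equation}\label{parity}
\prod_{p\in P}(-\chi(p))=1 .
\end{equation}
A positive definite lattice $M'$ is obtained from $M$ by \emph{switching at $P$} if $M'_p\simeq M_p$ for $p\notin P$, and $M'_p$ is the other of the two lattices above for $p\in P$.
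\end{defn}

By \eqref{parity}, an even number of Hasse symbols change. Hence $M'$ exists, and its genus is uniquely determined. It is a model with the same $k$ and $N$ as $M$. If $M$ is the model of $L$, then $M'$ is the model of a lattice $L'$ with $L'_p\simeq L_p$ for $p\notin P$ and $L'_p=(M'_p)^\#$ for $p\in P$.

Let $\Omega_p=\{x\in V_p:Q(x)=1\}$, and write $\one_\Lambda$ for the characteristic function of $\Lambda\cap\Omega_p$.

\begin{lem}\label{orbit}
Let $p\nmid2N$.
\begin{itemize}
\item[(i)] For each $j\ge0$, the group $O(M_p)$ is transitive on the vectors of $\Omega_p$ that are primitive in $p^{-j}M_p$.
\item[(ii)] If $p\nmid n$ and $r(n^2,\cdot)$ is constant on $\gen(M)$, then so is $r(p^{2j}n^2,\cdot)$ for every $j$.
\end{itemize}
\end{lem}

\begin{proof}
(i) This is standard when $M_p$ is unimodular. In the critical case, let $y\in M_p$ be primitive with $Q(y)=p^{2j}$. Its component in $U^{1/p}$ is primitive, since otherwise $Q(y)$ would be a nonsquare unit. Hence $y$ lies in a summand $\hyp^{1/p}$. The assertion follows from cancellation over $\z_p$.

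(ii) Consider the locally constant, compactly supported functions $\phi$ on $\Omega_p$ for which
$$
g\longmapsto\sum_{x\in V,\ Q(x)=1}\phi(g_p^{-1}x)\prod_{\ell\ne p}\one_{n^{-1}M_\ell}(g_\ell^{-1}x)
$$
is constant on $O(\widehat V)$. They form an $O(V_p)$-invariant space containing $\one_{M_p}$. Let $\sigma$ act as $\operatorname{diag}(p^j,p^{-j})$ on a summand $\hyp$ or $\hyp^{1/p}$ of $M_p$, and trivially on its complement. By (i), the average of $\one_{\sigma M_p}$ over $O(M_p)$ is a linear combination of $\one_{M_p},\dots,\one_{p^{-j}M_p}$ whose last coefficient is nonzero. Induction on $j$ completes the proof.
\end{proof}

\begin{prop}\label{switch}
Let $M'$ be obtained from $M$ by switching at $P$. Let $\sum_na_nr(n^2,\cdot)$ be a finite real linear combination in which no $n$ has a prime factor in $P$. Then it is constant on $\gen(M)$ if and only if it is constant on $\gen(M')$.
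\end{prop}

\begin{proof}
Put $f_n=r(n^2,\cdot)-r(n^2,\gen(M))$. Let $\langle\ ,\ \rangle$ be the inner product of functions on $\gen(M)$ given by the weighted average.

At each place $v$, give $\Omega_v$ the measure obtained by dividing the self-dual measure on $V_v$ by $dQ$. To two functions $\phi,\phi'$ on $\Omega_v$ attach a triple $(D_v,O_v,I_v)$ as follows. We put $D_v=\int\phi\phi'$ and $I_v=\int\phi\int\phi'$, and $O_v(b)$ is the density of the image of $\phi(x)\phi'(y)\,dx\,dy$ under $b=(x,y)/2$. Thus $I_v=\int O_v$.

Since $k\ge5$, Siegel's theorem \cite{we} applies both to vectors and to pairs of vectors. Sorting the pairs $(x,y)$ by $b$, and separating the terms $y=\pm x$, we obtain
\begin{equation}\label{cov}
\langle f_n,f_{n'}\rangle=2\prod_vD_v+\sum_{b\in\q,\ |b|<1}\prod_vO_v(b)-\prod_vI_v .
\end{equation}
Here $\phi=\one_{n^{-1}M_p}$ and $\phi'=\one_{n'^{-1}M_p}$ at a prime $p$, and $\phi=\phi'=1$ at infinity. The factors outside $P$ are the same for $M$ and $M'$.

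Let $p\in P$, write $\chi=\chi(p)$, and take $\phi=\one_{M_p}$. Put $\beta=\int\phi$, and fix $x\in\Omega_p\cap M_p$. Let $\phi'=\one_\Lambda$, where $\Lambda$ is $M_p$ or $p^{-1}M_p$. By Lemma \ref{orbit}(i),
$$
\frac{O_p(b)}\beta=\int_{\q_p}\int_{z\in x^\perp,\ bx+z\in\Lambda}\psi\bigl(s(Q(z)+b^2-1)\bigr)\,dz\,ds,
$$
where $\psi$ is the standard additive character.

Suppose that $M_p$ is unimodular. The integral of $\psi(sQ)$ over $M_p\cap x^\perp$ is $\gamma(s)=(\chi p^{-\kappa})^i$, where $p^i=\max(1,|s|)$. Put
$$
\delta(a)=\int\gamma(s)\psi(-sa)\,ds=(1-\chi p^{-\kappa})\sum_{0\le i\le\ord_pa}(\chi p^{1-\kappa})^i .
$$
Then $O_p/\beta$ equals $o_0(b)=\delta(1-b^2)$ for $\Lambda=M_p$, and $o_1(b)=p^{2\kappa-2}\delta(p^2(1-b^2))$ for $\Lambda=p^{-1}M_p$. Consequently
\begin{equation}\label{shell}
\frac{o_1(b)-o_0(b)}{p^\kappa-\chi}=
\begin{cases}p^{\kappa-2}+\chi p^{-1}&\text{if }|b|\le1,\\ p^{\kappa-2}&\text{if }|b|=p,\\0&\text{if }|b|>p.\end{cases}
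\end{equation}

Now suppose that $p$ is critical, take $\Lambda=M_p$, and put $o=O_p/\beta$. Write
$$
M_p=\langle\Delta_p\rangle\perp(\z_pe_1+\z_pe_2)\perp U'^{\,1/p},\qquad Q(Xe_1+Ye_2)=XY/p,
$$
and take $x=e_1+pe_2$. Then $M_p\cap x^\perp=\langle\Delta_p,-1\rangle\perp U'^{\,1/p}$. The integral of $\psi(sQ)$ over this lattice is $p^{\kappa-1}$ for $|s|<1$ and $-\chi\gamma(s)$ for $|s|\ge1$. So for $|b|\le1$,
$$
o(b)=p^{\kappa-2}+\chi p^{-1}-\chi\delta(1-b^2).
$$
If $|b|=p$, the coefficient $c$ of $e_1-pe_2$ in $z$ runs over $-b+\z_p$. Then $b^2-c^2$ is uniformly distributed on $p^{-1}\z_p$, whence $o(b)=p^{\kappa-2}$. If $|b|>p$, then $o(b)=0$. Comparing with \eqref{shell}, we find
\begin{equation}\label{match}
\frac{p^\kappa o_0-\chi o_1}{p^\kappa-\chi}=-\chi\,o .
\end{equation}
Thus in the critical case the pair $(\one_{M_p},\one_{M_p})$ has the triple $\beta\cdot(1,o,\int o)$. In the unimodular case the pair
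$$
\Bigl(\one_{M_p},\ \frac{p^\kappa\one_{M_p}-\chi\one_{p^{-1}M_p}}{p^\kappa-\chi}\Bigr)
$$
has the triple $\beta\cdot(1,-\chi o,-\chi\int o)$, with its own value of $\beta>0$.

When $M_p$ is unimodular, let $T_p$ be the $p$-neighbor operator minus the scalar $p+p^2+\dots+p^{k-3}$. These operators commute and are self-adjoint. By Eichler's commutation relation \cite{sp}, $T_p$ acts on theta series as the Hecke operator $T(p^2)$. In particular it preserves the span of the $f_n$, and $T_pf_n=f_{pn}+\chi p^{\kappa-1}f_n$ for $p\nmid n$. Its eigenvalues on that span occur on cusp forms of weight $k/2$, so they have absolute value at most $2p^{\kappa-1/2}$ by \cite{de,sh}. Hence the operator
$$
R_p=\frac{p^\kappa+p^{\kappa-1}-\chi T_p}{p^\kappa-\chi}
$$
is positive definite there, and $R_pf_n=(p^\kappa f_n-\chi f_{pn})/(p^\kappa-\chi)$ for $p\nmid n$.

Put $f=\sum a_nf_n$, and let $R$ be the product of the $R_p$ over those $p\in P$ at which $M$ is unimodular. Define $f'$ and $R'$ in the same way for $M'$. By \eqref{parity}, the products of $-\chi(p)$ over these two complementary subsets of $P$ are equal. Therefore \eqref{cov} and \eqref{match} show, term by term, that $\langle f,Rf\rangle$ is a positive multiple of $\langle f',R'f'\rangle$. Hence $f=0$ if and only if $f'=0$.
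\end{proof}

\begin{thm}\label{odd}
\begin{itemize}
\item[(i)] For every positive integer $h$ there is an effectively computable constant $C(h)$ such that every $L$ of odd rank $k\ge5$ with $h_s(L)\le h$ satisfies $k\le C(h)$ and $dK\le C(h)\tau$.
\item[(ii)] There is a finite set $\mathcal M$ of models with the following property. The genus of a lattice $L$ of odd rank at least $5$ is indistinguishable by squares if and only if the model of $L$ is obtained from a member of $\mathcal M$ by switching.
\end{itemize}
\end{thm}

\begin{proof}
(i) Let $q$ be the least prime not dividing $2N$, and let $p_0$ be the least prime congruent to $1$ modulo $8Nq$. By Linnik's theorem, $\log p_0\ll\log2N$. Since $dM$ has even order at every prime not dividing $2N$, quadratic reciprocity gives $\chi(p_0)=1$.

Let $P_0$ be the set of critical primes other than $q$ and $p_0$. One of $P_0$ and $P_0\cup\{p_0\}$ satisfies \eqref{parity}. Switching at that set gives a model $M'$ whose critical primes lie in $\{q,p_0\}$. By Lemma \ref{relation} and Proposition \ref{switch}, it satisfies the hypothesis of Proposition \ref{key}. Hence
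$$
k^{1/3}N^{1/10}\ll q^{4h}(\log2N)^2 .
$$
As $q\ll\log2N$, both $k$ and $N$ are bounded in terms of $h$. Now apply \eqref{size}.

(ii) By Proposition \ref{switch} and Lemma \ref{orbit}(ii), switching preserves the condition $h_s=1$. Let $\mathcal M$ consist of the models $M'$ constructed above for $h=1$. Their invariants $k$, $N$ and $\tau$ are bounded, so they are finite in number by \eqref{size}. Since switching at $P$ is its own inverse, $\mathcal M$ has the required property.
\end{proof}

\begin{rmk}
Infinitely many sets $P$ satisfy \eqref{parity}, so every member of $\mathcal M$ gives infinitely many models. The sums of five and of seven squares have class number one and provide such families. Hence Theorem \ref{even} does not extend to odd rank. Also, any rank bound must be at least $16$, because the two even unimodular lattices of rank $16$ have the same theta series.
\end{rmk}

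\section{Ternary $\z$-lattices}

In this section, we complete the proof of \eqref{main} and then turn to individual strongly $s$-regular lattices.

Let $M$ be a ternary model, and put $r=\omega(\tau)$. Every odd prime $p\mid t$ is critical, and
$$
M_p=\langle\Delta_p\rangle\perp(\z_pe_1+\z_pe_2),\qquad Q(Xe_1+Ye_2)=XY/p .
$$
Replacing $e_1$ by $pe_1$, or $e_2$ by $pe_2$, gives the two unimodular sublattices $M_p^+$ and $M_p^-$ of $M_p$. A choice of sign at every critical prime gives $2^r$ sublattices $M^\varepsilon$ of $M$. They lie in one genus $\mathcal G$, which we call the \emph{core} of $M$ or of $L$. The next lemma iterates an identity used in \cite{ko1,ko2}.

\begin{lem}\label{cube}
For every positive integer $n$,
$$
\sum_\varepsilon r(n^2,M^\varepsilon)=\sum_{d\mid(n,\tau)}r(n^2/d^2,M).
$$
\end{lem}

\begin{proof}
A vector of $M_p$ of norm $n^2$ lies in $M_p^+\cup M_p^-$. Since $\Delta_p$ is a nonsquare, it lies in both lattices if and only if it lies in $pM_p$.
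\end{proof}

\begin{thm}\label{three}
For every positive integer $h$ there is an effectively computable constant $C(h)$ such that every ternary $L$ with $h_s(L)\le h$ satisfies $dK\le C(h)\tau$.
\end{thm}

\begin{proof}
For $p\nmid2N$, let $T_p$ be the $p$-neighbor operator on $\mathcal G$. It has degree $p+1$. Let $q$ be the least prime not dividing $2N$. For a function $f$ on $\mathcal G$, define a function $Bf$ on $\gen(M)$ by $Bf(M')=\sum_\varepsilon f(M'^{\,\varepsilon})$.

Suppose that $Bf=0$. Summing over the lattices $M'$ that contain a given member of $\mathcal G$, we get $\prod_{p\mid\tau}(p+1+T_p)f=0$. An eigenfunction of $T_p$ with eigenvalue $-(p+1)$ takes opposite values at $p$-neighbors, so it is constant on spinor genera by strong approximation. Hence $f$ is constant on spinor genera, and $T_q^2f=(q+1)^2f$.

Let $\phi=r(1,\cdot)$ on $\mathcal G$. Let $\lambda_1,\dots,\lambda_l$ be the distinct eigenvalues of $T_q$, other than $\pm(q+1)$, that occur in $\phi$. The corresponding components of $\phi$ lie in the span of the functions $r(q^{2j},\cdot)$. By the previous paragraph, their images under $B$ are linearly independent. Lemmas \ref{cube} and \ref{relation} then give $l\le h$.

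The polynomial $R(X)=(X+q+1)\prod_i(X-\lambda_i)$ has integer coefficients, because $\phi$ and the matrix of $T_q$ are integral. We have $R(T_q)\phi=R(q+1)\phi_0$, where $\phi_0$ is obtained by averaging $\phi$ over the connected components of the $q$-neighbor graph. The left side is integer valued and $\phi_0\ne0$, so
$$
\max\phi_0\ge(2q+2)^{-h-1}.
$$

On the other hand, each component is a union of spinor genera. These have equal masses and number at most $2^{\omega(2N)+1}$. Hence $\max\phi_0\ll_\e N^\e r(1,\mathcal G)$. In Siegel's product for $r(1,\mathcal G)$, taken with self-dual measures, the factor at $p\mid2N$ is $\ll|A_p|^{-1/2}$. The other factors are $1+\chi(p)/p$, where $\chi$ is an odd quadratic character of conductor dividing $8N$. Thus $r(1,\mathcal G)\ll_\e N^{-1/2+\e}$. Since $q\ll\log2N$, this bounds $N$ in terms of $h$.
\end{proof}

\begin{thm}\label{lists}
\begin{itemize}
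\item[(i)] A ternary lattice $L$ with model $M$ and core $\mathcal G$ is strongly $s$-regular if and only if
$$
2^{-r}\sum_\varepsilon r(n^2,M^\varepsilon)=r(n^2,\mathcal G)\qquad\text{for all }n.
$$
\item[(ii)] Let $\mathcal G$ be a genus of integral ternary lattices that represents $1$ and consists of one spinor genus. Then every list of $2^r$ classes of $\mathcal G$, with repetitions allowed, is the list $(M^\varepsilon)$ of some lattice $L$.
\end{itemize}
\end{thm}

\begin{proof}
(i) Subtract from Lemma \ref{cube} its average over $\gen(M)$. Induction on $n$ shows that the stated condition holds if and only if $r(n^2,M)=r(n^2,\gen(M))$ for all $n$. Now apply Lemma \ref{exact}.

(ii) We show by induction on $r$ that all lists of length $2^r$ are realized within a single genus $\mathcal G_r$ of models, which consists of one spinor genus. Take $\mathcal G_0=\mathcal G$. For every sufficiently large prime $p$, any two classes of $\mathcal G_r$, equal or not, contain lattices that are $p$-neighbors. This is due to Schulze-Pillot; see \cite[Theorem A]{ch}. Choose such a prime for which the lattices of $\mathcal G_r$ are isometric to $\langle\Delta_p\rangle\perp\hyp$ over $\z_p$. Half of all primes satisfy this condition.

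Given a list of length $2^{r+1}$, realize its two halves by $p$-neighbors $M_1,M_2\in\mathcal G_r$. Then $M_1+M_2$ is a model with the additional critical prime $p$, and it realizes the whole list. Its genus $\mathcal G_{r+1}$ does not depend on the list. This genus has one spinor genus, because the local spinor norms at $p$ still include all units.

Finally, each model $M$ obtained in this way is the model of $L=\bigcap_\varepsilon M^\varepsilon$.
\end{proof}

\begin{cor}
For every $j\ge0$ there is a strongly $s$-regular ternary lattice with $dK=12\cdot4^j\,t$. In particular, both $dK/t$ and $h_s(L)$ are unbounded on strongly $s$-regular ternary lattices.
\end{cor}

\begin{proof}
The lattice $\Lambda_0$ of the form $x^2+y^2+2z^2+yz+zx$ has discriminant $12$, class number one \cite[Table 2]{ko2}, and $16$ isometries. Over $\z_2$ it is $\hyp\perp\langle-6\rangle$. Let $\Lambda_j$ be its sublattice of index $2^j$ that equals $\hyp\perp\langle-6\cdot4^j\rangle$ over $\z_2$. The genus of $\Lambda_j$ represents $1$. It has one spinor genus, because the local spinor norms include all units at every prime.

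Modulo $2$, a $2$-adic isometry of $\Lambda_j$ fixes the radical of the pairing and preserves the form $XY$ on the quotient. So the $2$-adic isometry group of $\Lambda_j$ is a pro-$2$ group. Hence the isometry group of every class in $\gen(\Lambda_j)$ is a $2$-group. Also, the ratio of the masses of $\gen(\Lambda_j)$ and $\gen(\Lambda_0)$ is a ratio of indices in pro-$2$ groups, so the mass of $\gen(\Lambda_j)$ is a power of $2$.

Thus every weight in the average $r(\cdot,\gen(\Lambda_j))$ is a power of $2$. For large $r$ there is a list of length $2^r$ in which each class occurs in proportion to its weight. Theorem \ref{lists} gives a strongly $s$-regular lattice with core $\gen(\Lambda_j)$, and for it $dK=t\,d\Lambda_j$. The assertion about $h_s(L)$ follows from Theorem \ref{three}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{br} J. H. Bruinier, {\em Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors}, Lecture Notes in Math. \textbf{1780}, Springer, 2002.

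\bibitem{ch} G. Chenevier, {\em Statistics for Kneser $p$-neighbors}, Bull. Soc. Math. France \textbf{150}(2022), 473--516.

\bibitem{cl} S. Cooper and H.-Y. Lam, {\em On the diophantine equation $n^2=x^2+by^2+cz^2$}, J. Number Theory \textbf{133}(2013), 719--737.

\bibitem{de} P. Deligne, {\em La conjecture de Weil. I}, Publ. Math. IH\'ES \textbf{43}(1974), 273--307.

\bibitem{fm} \'E. Fouvry and Ph. Michel, {\em Sommes de modules de sommes d'exponentielles}, Pacific J. Math. \textbf{209}(2003), 261--288.

\bibitem{gj} S. Gelbart and H. Jacquet, {\em A relation between automorphic representations of $GL(2)$ and $GL(3)$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11}(1978), 471--542.

\bibitem{ho} C. Hooley, {\em On the distribution of the roots of polynomial congruences}, Mathematika \textbf{11}(1964), 39--49.

\bibitem{hur} A. Hurwitz, {\em L'Interm\'ediaire des Math\'ematiciens} \textbf{14}(1907), 107.

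\bibitem{iw} H. Iwaniec, {\em Topics in classical automorphic forms}, Amer. Math. Soc., 1997.

\bibitem{js} H. Jacquet and J. A. Shalika, {\em A non-vanishing theorem for zeta functions of $GL_n$}, Invent. Math. \textbf{38}(1976), 1--16.

\bibitem{ka} N. M. Katz, {\em Gauss sums, Kloosterman sums, and monodromy groups}, Princeton University Press, 1988.

\bibitem{kkm} K. Kim, {\em The number of representations of squares by integral quaternary quadratic forms}, arXiv:1903.02248.

\bibitem{ko1} K. Kim and B.-K. Oh, {\em The number of representations of squares by integral ternary quadratic forms}, J. Number Theory \textbf{180}(2017), 629--642.

\bibitem{ko2} K. Kim and B.-K. Oh, {\em The number of representations of squares by integral ternary quadratic forms (II)}, J. Number Theory \textbf{173}(2017), 210--229.

\bibitem{ko3} K. Kim and B.-K. Oh, {\em Quadratic forms with a strong regularity property on the representations of squares}, arXiv:1909.01833.

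\bibitem{ku} S. S. Kudla, {\em Integrals of Borcherds forms}, Compositio Math. \textbf{137}(2003), 293--349.

\bibitem{la} L. J. Landau, {\em Bessel functions: monotonicity and bounds}, J. London Math. Soc. \textbf{61}(2000), 197--215.

\bibitem{mag} W. Magnus, {\em \"Uber die Anzahl der in einem Geschlecht enthaltenen Klassen von positiv-definiten quadratischen Formen}, Math. Ann. \textbf{114}(1937), 465--475.

\bibitem{mr} Z. Mao and S. Rallis, {\em A trace formula for dual pairs}, Duke Math. J. \textbf{87}(1997), 321--341.

\bibitem{mu} M. K.-H. M\"uller, {\em The basis problem for modular forms for the Weil representation}, arXiv:2407.01205.

\bibitem{ne} D. J. Newman, {\em Simple analytic proof of the prime number theorem}, Amer. Math. Monthly \textbf{87}(1980), 693--696.

\bibitem{om} O. T. O'Meara, {\em Introduction to quadratic forms}, Springer, 1963.

\bibitem{pf} H. Pfeuffer, {\em Einklassige Geschlechter totalpositiver quadratischer Formen in totalreellen algebraischen Zahlk\"orpern}, J. Number Theory \textbf{3}(1971), 371--411.

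\bibitem{ra1} R. A. Rankin, {\em Modular forms and functions}, Cambridge University Press, 1977.

\bibitem{ra2} R. A. Rankin, {\em The vanishing of Poincar\'e series}, Proc. Edinburgh Math. Soc. \textbf{23}(1980), 151--161.

\bibitem{sp} R. Schulze-Pillot, {\em Thetareihen positiv definiter quadratischer Formen}, Invent. Math. \textbf{75}(1984), 283--299.

\bibitem{sh} G. Shimura, {\em On modular forms of half integral weight}, Ann. of Math. \textbf{97}(1973), 440--481.

\bibitem{shiu} P. Shiu, {\em A Brun--Titchmarsh theorem for multiplicative functions}, J. Reine Angew. Math. \textbf{313}(1980), 161--170.

\bibitem{wat} G. L. Watson, {\em The class-number of a positive quadratic form}, Proc. London Math. Soc. \textbf{13}(1963), 549--576.

\bibitem{we} A. Weil, {\em Sur la formule de Siegel dans la th\'eorie des groupes classiques}, Acta Math. \textbf{113}(1965), 1--87.

\end{thebibliography}
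\end{document}
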